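# Matrix convex sets have matrix convex quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cushing, Pascoe and Tully-Doyle proved that the quotient of the row ball by a finite unitary group is again a row ball, with an isometric identification of function algebras. We prove a norm-preserving quotient theorem for every matrix convex set and every compact linear group preserving it. The quotient is matrix convex, and the quotient of an operator space ball is an operator space ball. For a finite group $G$ acting on $d$ Hermitian variables, we also obtain a norm-preserving convex quotient in only $|G|(d-1)+1$ variables. It is defined by an explicit linear matrix inequality whenever the original domain is defined by one.

## 1. Introduction

A *point* of size $n$ is a tuple of complex $n\times n$ matrices. Operations on points are coordinatewise. A nonempty set $K$ of points is *matrix convex* if it is closed under direct sums and under compressions $X\mapsto J^*XJ$ by isometries. A *summand* of $X$ is a point unitarily equivalent to the restriction of $X$ to a reducing subspace.

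An *nc function* on $K$ assigns to each $X\in K$ a matrix $f(X)$ of the same size, so that $TX=X'T$ implies $Tf(X)=f(X')T$ for every rectangular matrix $T$. For a matrix $f$ of nc functions, put $\|f\|_K=\sup_{X\in K}\|f(X)\|$. The bounded nc functions form the operator algebra $H^\infty(K)$.

A group $G\subset GL_d(\mathbb C)$ acts on $d$-tuples by $(gX)_i=\sum_jg_{ij}X_j$. It acts on $A=\mathbb C\langle x_1,\dots,x_d\rangle$ by $p^g(x)=p(gx)$.

### Previous results

The algebra $A^G$ is free, by Wolf [Wo] for symmetric groups and by Lane [La] and Kharchenko [Kh] in general. To our knowledge, norm-preserving versions of this fact with a convex target domain were known for two domains.

* **The row ball** $\{\sum X_jX_j^*\prec I\}$. For finite $G\subset U(d)$, Cushing, Pascoe and Tully-Doyle [CPT] construct free generators $\Phi$ of $A^G$ that map the row ball into another row ball. Every polynomial $q$ has the same supremum norm as $q\circ\Phi$. The proof uses Fock space and the Frazho–Popescu dilation theorem.
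* **The bidisc, with $G=S_2$.** Put $u=(x_1+x_2)/2$ and $v=(x_1-x_2)/2$. Agler and Young [AY] show that bounded symmetric nc functions factor, with the same bound, through $(u,v^2,vuv,vu^2v,\dots)$. They explicitly make no uniqueness claim.

For finite $G$, Derksen and Volčič [DV] proved that the invariant rational functions form a free skew field on $|G|(d-1)+1$ generators. Earlier, Klep, Pascoe, Podlogar and Volčič [KPPV] proved this for abelian groups and certain solvable actions, and gave invariant positivity certificates for solvable groups. Lu [Lu] studies the invariant polynomials of some compact Lie groups.

### New results

Let $G$ be compact, let $B=A^G$, and let $Ep=\int_Gp^g\,dg$. Subscripts denote degree, and we identify $A_n=A_k\otimes A_{n-k}$. Define
$$W_n=\{w\in B_n:(E_k\otimes1)w=0\text{ for }0<k<n\},\qquad W=\bigoplus_{n\ge1}W_n.$$
For finite unitary groups, $W$ is the span of the generators in [CPT]. Fix a homogeneous basis $\Phi=(u_\lambda)_{\lambda\in\Lambda}$ of $W$. It freely generates $B$ (Lemma 1), so each $p\in B$ equals $\hat p\circ\Phi$ for a unique polynomial $\hat p$ in variables $y_\lambda$. For $Y=(Y_\lambda)$, let $Y_{\le r}$ be the subtuple with $\deg u_\lambda\le r$.

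**Theorem A.** *Let $G\subset GL_d(\mathbb C)$ be compact and let $K$ be any $G$-invariant matrix convex set. Let*
$$\hat K=\{J^*\Phi(X)J: X\in K,\ J\text{ an isometry}\}$$
*be the matrix convex hull of $\Phi(K)$.*

*(a) For every $Y\in\hat K$ and every $r$, there is $Z\in K$ such that $Y_{\le r}$ is a summand of $\Phi(Z)_{\le r}$. If $G$ is finite, $\hat K$ is exactly the set of summands of points of $\Phi(K)$.*

*(b) Every matrix polynomial $q$ in the $y_\lambda$ and their adjoints satisfies $\|q\|_{\hat K}=\|q\circ\Phi\|_K$. Also, $q\succeq0$ on $\hat K$ if and only if $q\circ\Phi\succeq0$ on $K$.*

*(c) If $G$ is finite, $h\mapsto h\circ\Phi$ is a bijection from all nc functions on $\hat K$ onto all invariant nc functions on $K$. It restricts to a completely isometric isomorphism $H^\infty(\hat K)\cong H^\infty(K)^G$.*

For an operator space $F$, let $\mathbb B_F$ be the union of the open unit balls of the spaces $M_n(F)$.

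**Theorem B.** *Let $\mathbb B$ be the ball of any operator space structure on $\mathbb C^d$, and let $G$ be a compact linear group preserving it. There is an operator space $F$ of sequences indexed by $\Lambda$ such that $\Phi(\mathbb B)\subset\mathbb B_F$ and*
$$H^\infty(\mathbb B_F)\to H^\infty(\mathbb B)^G,\qquad h\mapsto h\circ\Phi,$$
*is a completely isometric isomorphism.*

For the row ball, $F$ is a row space, which recovers the main theorem of [CPT]. For the cyclic shift on the $d$-dimensional polydisc, we show that $F$ is the nc polydisc algebra in $d-1$ variables. The case $d=2$ is the factorization of [AY], now with uniqueness.

The set $\Lambda$ is usually infinite. In Hermitian variables, finitely many coordinates suffice. Below, openness and continuity are meant in each size, and a *pencil* is an affine matrix polynomial with Hermitian coefficients.

**Theorem C.** *Let $G\subset GL_d(\mathbb R)$ be finite and put $N=|G|(d-1)+1$. There are homogeneous Hermitian invariants $\Psi=(\psi_1,\dots,\psi_N)$ of degree less than $2|G|$, and a dense open set of Hermitian $d$-tuples, called regular, with the following property. For every open $G$-invariant matrix convex set $K$ of Hermitian $d$-tuples, there is an open matrix convex set $K^\flat$ of Hermitian $N$-tuples such that:*

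*(a) $\Psi$ maps the regular points of $K$ into $K^\flat$, and every point of $K^\flat$ is a summand of a point of $\Psi(K)$.*

*(b) For each continuous invariant nc function $f$ on $K$, there is a unique continuous nc function $f^\flat$ on $K^\flat$ with $f=f^\flat\circ\Psi$ at regular points. We have $\|f^\flat\|_{K^\flat}=\|f\|_K$, also for matrices of functions. If $f$ is a polynomial, $f^\flat$ is rational.*

*(c) If $K=\{L\succ0\}$ for a pencil of size $\ell$, then $K^\flat=\{\hat L\succ0\}$ for an explicit pencil of size $(\ell+1)|G|$.*

Taking real and imaginary parts, Theorem C applies to the row ball and the polydisc, with $|G|(2d-1)+1$ Hermitian variables.

The last result makes $\hat K$ computable. It is a free analogue of the Procesi–Schwarz inequalities for orbit spaces [PS], but here the matrix inequality is linear.

**Theorem D.** *Let $G\subset GL_d(\mathbb R)$ be compact, and let $K=\{L\succ0\}$ be a nonempty $G$-invariant set of Hermitian tuples defined by a pencil. Choose the $u_\lambda$ Hermitian. For every $r$, the closure of $\hat K_{\le2r+1}$ is $\{\hat L\succeq0\}$ for an explicit finite pencil $\hat L$.*

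## 2. The generators and a dilation

On $A_n$, the maps $E_k\otimes1$ and $1\otimes E_{n-k}$ commute with $G$, hence with $E_n$. Invariance of Haar measure gives
$$(E_k\otimes1)E_n=E_k\otimes E_{n-k}=(1\otimes E_{n-k})E_n.\tag{1}$$
So we may equally define $W_n$ by the conditions $(1\otimes E_{n-k})w=0$ for $0<k<n$.

The first lemma is the Lane–Kharchenko theorem for our choice of generators.

**Lemma 1.** *The words in the $u_\lambda$ form a basis of $B$.*

*Proof.* The idempotents $Q_k=E_k\otimes1$ on $A_n$, for $1\le k\le n$, commute, and $Q_n=E_n$. The idempotents $Q_k\prod_{j<k}(1-Q_j)$ annihilate one another and have ranges $W_k\otimes A_{n-k}$. They preserve $B_n$ and sum to the identity there. Hence $B_n=\bigoplus_{k=1}^nW_k\otimes B_{n-k}$. Now induct on $n$. ∎

The next lemma is the main new tool. It turns a compression of $\Phi(X)$ into a summand of $\Phi(Z)$. A precursor is the block matrix used for even polynomials in [CPT, §2].

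**Lemma 2.** *Let $X$ have size $m$, let $J_1,J_2:\mathbb C^n\to\mathbb C^m$ be contractions, and let $r\ge1$. There are $g_1,\dots,g_\nu\in G$, contractions $C_1,C_2$, and an isometry $R$ such that $Z=C_1^*\big(\bigoplus_i g_iX\big)C_2$ satisfies*
$$w(Z)R=R\,J_1^*w(X)J_2,\qquad R^*w(Z)=J_1^*w(X)J_2\,R^*\tag{2}$$
*for all $w\in W_{\le r}$. If $J_1=J_2$ is an isometry, then $C_1=C_2$ is an isometry. If $G$ is finite, one $Z$ of size $n+(|G|-1)m$ works for all $r$.*

*Proof.* On the finite-dimensional space $A_{\le r}$, the operator $E$ lies in the convex hull of the compact set of operators $p\mapsto p^g$. Choose $g_i$ and weights $t_i>0$ of sum $1$ with $Ep=\sum t_ip^{g_i}$ on $A_{\le r}$. If $G$ is finite, take all of $G$ with equal weights.

Put $T=\bigoplus_i g_iX$, and define an isometry $\iota:\mathbb C^m\to(\mathbb C^m)^\nu$ by $\iota\xi=(\sqrt{t_i}\,\xi)_i$. Then
$$\iota^*p(T)\iota=(Ep)(X)\qquad(p\in A_{\le r}).\tag{3}$$
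For invariant $w$ we also have $w(T)\iota=\iota w(X)$ and $\iota^*w(T)=w(X)\iota^*$.

Let $\mathcal N=(\operatorname{ran}\iota)^\perp$. Define
$$C_i:\mathbb C^n\oplus\mathcal N\to(\mathbb C^m)^\nu,\qquad C_i(\xi,\eta)=\iota J_i\xi+\eta,$$
and put $R\xi=(\xi,0)$. Each $C_i$ is a contraction, and is an isometry if $J_i$ is. With $D=I-J_2J_1^*$, we have
$$C_iR=\iota J_i,\qquad C_i^*\iota=RJ_i^*,\qquad P:=C_2C_1^*=I-\iota D\iota^*.$$

For a word $w=x_{i_1}\cdots x_{i_k}$ with $1\le k\le r$,
$$w(Z)=C_1^*T_{i_1}PT_{i_2}P\cdots PT_{i_k}C_2.$$
Replace the factors $P$ by $I$ one at a time, starting from the right. By (3),
$$\big(C_1^*w(T)C_2-w(Z)\big)R=\sum_{j=1}^{k-1}C_1^*T_{i_1}P\cdots PT_{i_j}\,\iota D\,\big(E(x_{i_{j+1}}\cdots x_{i_k})\big)(X)\,J_2.$$
Extend this identity linearly to $w\in A_k$. The $j$-th term is a linear function of $(1\otimes E_{k-j})w$, so it vanishes when $w\in W_k$. For such $w$,
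$$w(Z)R=C_1^*w(T)\iota J_2=C_1^*\iota\, w(X)J_2=RJ_1^*w(X)J_2.$$

For the second identity, replace the factors $P$ starting from the left, and multiply on the left by $R^*$. The $j$-th term now begins with $J_1^*\big(E(x_{i_1}\cdots x_{i_j})\big)(X)$. It is a linear function of $(E_j\otimes1)w$, and again vanishes on $W_k$. Thus $R^*w(Z)=J_1^*\iota^*w(T)C_2=J_1^*w(X)J_2R^*$. ∎

## 3. Proof of Theorem A

For (a), write $Y=J^*\Phi(X)J$ and apply Lemma 2 with $J_1=J_2=J$. The point $Z$ lies in $K$ by invariance and matrix convexity, and (2) gives the required summand. Conversely, every summand of a point of $\Phi(K)$ lies in $\hat K$.

For (b), the polynomial $q$ involves finitely many variables. By (a), each value of $q$ on $\hat K$ is a summand of a value of $q\circ\Phi$ on $K$. Since $\Phi(K)\subset\hat K$, both assertions follow.

For (c) we use an invariant form of Agler and McCarthy's observation that $f(X)$ lies in the algebra generated by $X$ [AM].

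**Lemma 3.** *Let $G$ be finite and let $f$ be an invariant nc function on an invariant matrix convex set $K$. On any finite subset of $K$, the function $f$ agrees with an invariant polynomial.*

*Proof.* Enlarge the subset to be $G$-invariant. Let $Z$, of size $m$, be the direct sum of its points. Since nc functions respect direct sums, $Z^{\oplus m}$ and $f(Z^{\oplus m})$ act on $(\mathbb C^m)^m=M_m$ as left multiplication by $Z$ and $f(Z)$.

The subspace $\mathcal A=\{p(Z):p\in A\}$ is invariant for $Z^{\oplus m}$. The restriction to it is a compression, so it lies in $K$, and the inclusion map is an intertwiner. Hence $f(Z)\mathcal A\subset\mathcal A$. As $I\in\mathcal A$, we get $f(Z)=p(Z)$ for some $p$. So $f$ agrees on the subset with $p$, and therefore with $Ep$. ∎

Let $f$ be an invariant nc function on $K$. For $Y\in\hat K$, use (a) to choose $Z\in K$ and an isometry $R$ with $\Phi(Z)R=RY$. Any nc function $h$ with $h\circ\Phi=f$ must satisfy
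$$h(Y)=R^*f(Z)R.\tag{4}$$
This proves injectivity.

To see that (4) defines such a function, take two triples $(Y,Z,R)$ and $(Y',Z',R')$. Choose an invariant polynomial $p$ that agrees with $f$ at $Z$ and $Z'$. The two right sides of (4) are then $\hat p(Y)$ and $\hat p(Y')$. Hence $h$ is well defined and respects intertwiners. Taking $R=I$ gives $h\circ\Phi=f$. Finally, (4) gives $\|h\|_{\hat K}\le\|f\|_K$ for matrices of functions, and the reverse inequality is clear. ∎

## 4. Operator space balls

We use the following standard facts.

* [KVV, Ch. 7] A bounded nc function on the ball of an operator space is continuous in each size. If the space is finite-dimensional, the function is the pointwise sum of a unique series $\sum_k f_k$, with $f_k$ a homogeneous free polynomial of degree $k$.
* [Pa, Ch. 8] An $n$-contractive linear map from a subspace of $M_m$ to $M_n$ is completely contractive (Smith). It therefore has the form $a\mapsto J_1^*a^{\oplus l}J_2$ with $l$ finite and $J_1,J_2$ contractions (Wittstock, Paulsen).

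### Proof of Theorem B

**Step 1: the space $F$.** Give $W$ the matrix norms $\|\cdot\|_{\mathbb B}$. Identify a tuple $Y=(Y_\lambda)$ of size $n$ with the linear map $W\to M_n$ sending $u_\lambda$ to $Y_\lambda$, and give it the completely bounded norm.

By Cauchy's formula, the projections $W\to W_k$ are completely contractive. So finitely supported tuples have finite norm. Let $F$ be the closure of the finitely supported scalar sequences in the dual operator space $W^*$.

For $X\in\mathbb B$, the tuple $\Phi(X)$ is the map $w\mapsto w(X)$. Since $w(0)=0$, the Schwarz lemma gives $\|\Phi(X)\|\le\|X\|<1$. Its degree $k$ part has norm at most $\|X\|^k$, so it is a norm limit of finitely supported tuples. Thus $\Phi(X)\in\mathbb B_F$. Composition with $\Phi$ is therefore a completely contractive homomorphism into $H^\infty(\mathbb B)^G$.

**Step 2: polynomials.** Let $Y\in\mathbb B_F$ have size $n$. Fix $r$, and fix $c$ with $\|Y\|<c<1$. The unit sphere of $M_n(W_{\le r})$ is compact and is covered by the open sets $\{w:\|w(X)\|>c\}$, for $X\in\mathbb B$. Taking the direct sum over a finite subcover gives one $X\in\mathbb B$ such that
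$$\|w(X)\|\ge c\|w\|_{\mathbb B}\qquad(w\in M_n(W_{\le r})).$$

The map $w(X)\mapsto Y(w)$, for $w\in W_{\le r}$, is therefore well defined and $n$-contractive. So $Y(w)=J_1^*w(X^{\oplus l})J_2$ on $W_{\le r}$, with $J_1,J_2$ contractions. Apply Lemma 2 to $X^{\oplus l}$. The resulting $Z$ lies in $\mathbb B$, because $C_1,C_2$ are contractions, and $Y_{\le r}$ is a summand of $\Phi(Z)_{\le r}$. Consequently, for every matrix polynomial $q$,
$$\|q\|_{\mathbb B_F}=\|q\circ\Phi\|_{\mathbb B}.\tag{5}$$

**Step 3: surjectivity.** Let $f$ be a matrix over $H^\infty(\mathbb B)^G$. Its homogeneous parts are invariant, by uniqueness of the expansion. The Fejér means $p_m$ of the expansion are invariant polynomials that converge pointwise to $f$. They are averages of the functions $f(e^{it}X)$, so $\|p_m\|_{\mathbb B}\le\|f\|_{\mathbb B}$.

By (5) and Tychonoff's theorem, the $\hat p_m$ have a pointwise cluster point $h$ on $\mathbb B_F$. Intertwining relations pass to pointwise limits, so $h$ is a matrix of nc functions. It satisfies $h\circ\Phi=f$ and $\|h\|_{\mathbb B_F}\le\|f\|_{\mathbb B}$.

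**Step 4: injectivity.** Suppose $h\in H^\infty(\mathbb B_F)$ and $h\circ\Phi=0$. On tuples supported in degrees at most $r$, the function $h$ has an expansion $\sum_\alpha c_\alpha y^\alpha$. By uniqueness, the coefficients do not depend on $r$.

Let $X_j$ be left multiplication by $\varepsilon x_j$ on $A/A_{>r}$, with $\varepsilon>0$ so small that $X\in\mathbb B$. Then $\Phi(X)$ is supported in degrees at most $r$. Applying $h(\Phi(X))=0$ to the vector $1$ gives
$$\sum_{\deg u^\alpha\le r}c_\alpha\,\varepsilon^{\deg u^\alpha}u^\alpha=0.$$
By Lemma 1, and since $r$ is arbitrary, every $c_\alpha$ is zero. So $h$ vanishes on the finitely supported points of $\mathbb B_F$. These are dense, and hence $h=0$.

Steps 1, 3 and 4 together prove the theorem. ∎

### The row ball

Let $G\subset U(d)$. Give $A$ the inner product in which the words are orthonormal, and choose the $u_\lambda$ orthonormal. Each $E_k$ is an orthogonal projection. For $k<n$ we have $W_n\subset\ker E_k\otimes A_{n-k}$, and so $W_kA\perp W_nA$. Thus left multiplications by the $u_\lambda$ are isometries with orthogonal ranges.

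By Popescu's von Neumann inequality [Po], the norm of a matrix polynomial on the row ball equals its norm as a left multiplier. Hence
$$\Big\|\sum a_\lambda\otimes u_\lambda\Big\|_{\mathbb B}=\Big\|\sum a_\lambda^*a_\lambda\Big\|^{1/2}.$$
So $W$ has the column norms and $F$ is the row space. Equation (5) is then the norm identity of [CPT], since suprema of polynomials over matrix and operator row contractions agree.

### The polydisc

Let $\mathfrak D_d=\{X:\max_j\|X_j\|<1\}$, where $d\ge2$. Index the variables by $\mathbb Z_d$, and let $G=\mathbb Z_d$ shift them cyclically. Put $\omega=e^{2\pi i/d}$ and $v_k=\frac1d\sum_j\omega^{jk}x_j$.

The map $E$ fixes the monomials in the $v_k$ whose indices sum to $0$, and kills the others. So $W$ has the basis
$$u_\emptyset=v_0,\qquad u_\alpha=v_{a_1}v_{a_2-a_1}\cdots v_{a_k-a_{k-1}}v_{-a_k},$$
where $\alpha=a_1\cdots a_k$ runs over the words in the letters $1,\dots,d-1$.

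**Proposition.** *For finitely supported $Y$, the norm of $Y$ in $M_n(F)$ equals $\|\sum_\alpha Y_\alpha z^\alpha\|_{\mathfrak D_{d-1}}$. Thus $F$ is the closure of the polynomials in $H^\infty(\mathfrak D_{d-1})$.*

*Proof.* Let $X\in\mathfrak D_d$ and $z\in\mathfrak D_{d-1}$. The circulant $C=[v_{b-a}(X)\otimes I]_{a,b\in\mathbb Z_d}$ is unitarily equivalent to $\bigoplus_jX_j\otimes I$, so it is a contraction. Split its indices into $0$ and the rest, denoted $\bullet$. With $\Delta=\operatorname{diag}(I\otimes z_a)_{a\ne0}$,
$$\sum_\alpha u_\alpha(X)\otimes z^\alpha=C_{00}+C_{0\bullet}\Delta(I-C_{\bullet\bullet}\Delta)^{-1}C_{\bullet0}.$$
Grouped by length, the series converges uniformly in $X$. The right side is the transfer function of a contraction, so it has norm at most $1$. Applying the map $Y$ gives $\|\sum Y_\alpha\otimes z^\alpha\|\le\|Y\|$.

Conversely, suppose $\|\sum Y_\alpha z^\alpha\|_{\mathfrak D_{d-1}}\le1$. The realization theorem for the nc polydisc [BGM, AM] gives Hilbert spaces $H_0=\mathbb C^n,H_1,\dots,H_{d-1}$ and a contraction $[T_{ab}]$ on $\bigoplus H_a$ such that
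$$Y_\emptyset=T_{00},\qquad Y_\alpha=T_{0a_1}T_{a_1a_2}\cdots T_{a_k0}.$$
The operators $X_j=[\omega^{j(a-b)}T_{ab}]$ are contractions. The $(a,b)$ block of $v_k(X)$ is $T_{ab}$ if $b-a=k$, and is zero otherwise. So $Y_\alpha$ is the $(0,0)$ block of $u_\alpha(X)$.

The tuple $X$ is a strong limit of tuples of finite-rank strict contractions. Hence evaluation at $X$ is completely contractive on $W$, and $\|Y\|\le1$. ∎

For $d=2$, the map $\Phi$ is $(u,v^2,vuv,\dots)$ and $F$ is the disc algebra. These are the map and the domain of [AY].

## 5. Finitely many variables and linear matrix inequalities

Now let $G\subset GL_d(\mathbb R)$ be compact. Give $A$ the involution fixing each $x_j$. It commutes with $G$. We combine an equivariant Schreier transversal, an idea used in [DV], with the truncated GNS construction familiar from [HKM]. For solvable groups, congruences like (9) below appear in [KPPV].

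### Reconstruction from moments

Call a finite-dimensional graded $G$-invariant subspace $S\subset A$ *admissible* if
$$S_0=\mathbb C,\qquad S_k\subset A_1S_{k-1}\ \text{ and }\ E(S_k)=0\quad(k\ge1).$$
Put $S_+=\bigoplus_{k\ge1}S_k$ and $W_S=(S^*A_1S)^G$. Choose a homogeneous basis $s_1=1,s_2,\dots,s_\mu$ of $S$, and a homogeneous Hermitian basis $\Psi=(\psi_i)$ of $W_S$.

Since $S_+\subset A_1S$, there are unique $\mu\times\mu$ pencils $\Gamma_0,\dots,\Gamma_d$ with
$$\Gamma_0(\Psi)=[E(s_a^*s_b)]_{a,b},\qquad\Gamma_j(\Psi)=[E(s_a^*x_js_b)]_{a,b}.$$
The first row of $\Gamma_0$ is $(1,0,\dots,0)$.

For Hermitian $Y$ of size $n$ with $\Gamma_0(Y)\succ0$, define
$$\Theta_j(Y)=\Gamma_0(Y)^{-1}\Gamma_j(Y),\qquad\Xi_j(Y)=\Gamma_0(Y)^{-1/2}\Gamma_j(Y)\Gamma_0(Y)^{-1/2}.$$
Let $R=e_1\otimes I_n$. The tuples $\Theta$ and $\Xi$ are similar via $\Gamma_0^{1/2}$, and $\Gamma_0^{1/2}R=R$. So $R^*p(\Xi)R=R^*p(\Theta)R$ for all $p\in A$.

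For a pencil $L=L_0+\sum L_jx_j$, put
$$\hat L=\Gamma_0\oplus\sum_{j=0}^dL_j\otimes\Gamma_j.$$
Congruence by $I\otimes\Gamma_0(Y)^{-1/2}$ shows that
$$\hat L(Y)\succ0\iff\Gamma_0(Y)\succ0\text{ and }L(\Xi(Y))\succ0.\tag{6}$$

**Lemma 4.** *If $\Gamma_0(Y)\succ0$, then $\Psi(\Xi(Y))R=RY$. In particular, $Y$ is a summand of $\Psi(\Xi(Y))$.*

*Proof.* Let $\tau:\mathbb C\oplus W_S\to M_n$ be the linear map with $\tau(1)=I$ and $\tau(\psi_i)=Y_i$. Give $S\otimes\mathbb C^n$ the inner product with Gram matrix $\Gamma_0(Y)$:
$$[s\otimes\xi,t\otimes\eta]=\langle\tau(E(t^*s))\xi,\eta\rangle.$$
The $\Theta_j$ are self-adjoint for this inner product. For $v\in A_1$,
$$[v(\Theta)(s\otimes\xi),t\otimes\eta]=\langle\tau(E(t^*vs))\xi,\eta\rangle.\tag{7}$$

If $s=\sum_jx_js^{(j)}\in S_k$ with $s^{(j)}\in S_{k-1}$, then (7) gives $\sum_j\Theta_j(s^{(j)}\otimes\xi)=s\otimes\xi$. By induction, $s(\Theta)(1\otimes\xi)=s\otimes\xi$ for all $s\in S$. Using (7) again,
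$$[p(\Theta)(1\otimes\xi),1\otimes\eta]=\langle\tau(Ep)\xi,\eta\rangle\qquad(p\in S^*A_1S).\tag{8}$$

The maps $U_g(s\otimes\xi)=s^g\otimes\xi$ are unitary, and (7) gives $U_gv(\Theta)U_g^{-1}=v^g(\Theta)$. So $\psi_i(\Theta)$ commutes with every $U_g$. It therefore preserves their common fixed space, which is $1\otimes\mathbb C^n$. By (8), it acts there as $Y_i$.

Conjugating by $\Gamma_0^{1/2}$ gives the identity. The range of $R$ is reducing because $\psi_i(\Xi)$ is Hermitian. ∎

### A small admissible space

**Lemma 5.** *If $G$ is finite, there are an admissible $S$ and a point $\rho\in\mathbb R^d$ such that $[s_b(g\rho)]_{g,b}$ is an invertible square matrix. For this $S$, the space $W_S$ has dimension $|G|(d-1)+1$ and lies in degrees less than $2|G|$.*

*Proof.* Choose $\rho$ with trivial stabilizer. The evaluation map $\operatorname{ev}:A\to\mathbb C^G$, $p\mapsto(p(g\rho))_g$, is an equivariant surjective homomorphism. Put $\mathcal F_k=\operatorname{ev}(A_{\le k})$, $\mathcal F_{-1}=0$, and $S_0=\mathbb C$.

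Suppose $\mathcal F_{k-1}=\mathcal F_{k-2}\oplus\operatorname{ev}(S_{k-1})$. Then
$$\mathcal F_k=\mathcal F_{k-1}+\operatorname{ev}(A_1)\mathcal F_{k-1}=\mathcal F_{k-1}+\operatorname{ev}(A_1S_{k-1}).$$
Let $S_k$ be an invariant complement to the kernel of $A_1S_{k-1}\to\mathcal F_k/\mathcal F_{k-1}$. This recursion makes $\operatorname{ev}:S\to\mathbb C^G$ an isomorphism.

So $S$ is the regular representation, $S^G=\mathbb C$, and $S$ is admissible. Since $S_k=0$ forces $S_{k+1}=0$, we have $S_k=0$ for $k\ge|G|$. This gives the degree bound.

The degree $n$ part of $S^*A_1S$ is $D_0+\dots+D_{n-1}$, where $D_k=S_k^*A_1S_{n-1-k}$. We claim that
$$(D_0+\dots+D_{k-1})\cap D_k=S_k^*S_{n-k}\qquad(0<k<n).$$
The sum lies in $A_k\otimes S_{n-k}$, while $D_k$ lies in $S_k^*\otimes A_{n-k}$. This gives one inclusion. The other holds because $S_k^*S_{n-k}\subset D_{k-1}\cap D_k$.

Taking invariants is exact. Summing over $k$ and $n$ therefore gives
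$$\dim W_S=\dim(S^*\otimes A_1\otimes S)^G-\dim(S_+^*\otimes S_+)^G.$$
Since $S$ is the regular representation, $\dim(U\otimes S)^G=\dim U$ for every finite-dimensional representation $U$. So the first term is $d|G|$. As $(S_+^*)^G=0$, the second is $\dim(S_+^*\otimes S)^G=|G|-1$. ∎

### Proof of Theorem C

Take $S$ from Lemma 5. Let $V(X)=|G|^{-1/2}[s_b(gX)]_{g,b}$, and call $X$ *regular* if $V(X)$ is invertible. The polynomial $\det V(X)$ is nonzero at $\rho I_n$, so regular points are open and dense in every size. Direct sums and $G$-translates of regular points are regular.

Writing $T=\bigoplus_ggX$ and $V=V(X)$, we have
$$\Gamma_0(\Psi(X))=V^*V,\qquad\Gamma_j(\Psi(X))=V^*T_jV.\tag{9}$$
For regular $X$, it follows that $\Theta(\Psi(X))=V^{-1}TV$. Also, $\Xi(\Psi(X))$ is unitarily equivalent to $T$, via $V(V^*V)^{-1/2}$.

Define
$$K^\flat=\{Y:\Gamma_0(Y)\succ0,\ \Xi(Y)\in K\}.$$
This set is open and closed under direct sums. Suppose $Y\in K^\flat$ and $Y'=J^*YJ$ for an isometry $J$. Then $\Gamma_j(Y')=(I\otimes J)^*\Gamma_j(Y)(I\otimes J)$ for $0\le j\le d$. Hence $\Gamma_0(Y')\succ0$, and
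$$C=\Gamma_0(Y)^{1/2}(I\otimes J)\Gamma_0(Y')^{-1/2}$$
is an isometry with $\Xi(Y')=C^*\Xi(Y)C$. So $K^\flat$ is matrix convex.

If $X\in K$ is regular, then $T\in K$, so $\Psi(X)\in K^\flat$. With Lemma 4 this proves (a). Part (c) is (6).

For (b), define the continuous function
$$f^\flat(Y)=R^*f(\Xi(Y))R.$$
If $f=p$ is an invariant polynomial, then $p^\flat=R^*p(\Theta)R$ is a rational nc function. For regular $X$, the first block column $VR$ of $V$ has all blocks equal to $|G|^{-1/2}I$. Thus $p(T)VR=VR\,p(X)$, and
$$p^\flat(\Psi(X))=R^*V^{-1}p(T)VR=p(X).$$

For general $f$, Lemma 3 lets us replace $f$ by an invariant polynomial at any finitely many points. So $f^\flat$ respects intertwiners, and $f^\flat\circ\Psi=f$ at regular points. The definition gives $\|f^\flat\|_{K^\flat}\le\|f\|_K$. Density of the regular points gives the reverse inequality. Both arguments apply to matrices of functions.

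Finally, let $h$ be a continuous nc function on $K^\flat$ with $h\circ\Psi=f$ at regular points. Lemma 4 forces $h(Y)=f^\flat(Y)$ whenever $\Xi(Y)$ is regular. The function $\det V(\Xi(Y))=\det V(\Theta(Y))$ is rational in the entries of $Y$. It is nonzero at $\Psi(\rho I_n)$, where $\Xi$ is unitarily equivalent to $\bigoplus_g g\rho I_n$. So $h=f^\flat$ on a dense set, and hence everywhere. ∎

**Example.** Let $S_2$ act on $K=\{-I\prec X_1,X_2\prec I\}$, with $u,v$ as in the introduction. Then $S=\operatorname{span}\{1,v\}$ and $\Psi=(u,v^2,vuv)$. The quotient consists of the Hermitian triples $(\alpha,\beta,\gamma)$ satisfying the two inequalities
$$\begin{pmatrix}1\pm\alpha&\beta\\ \beta&\beta\pm\gamma\end{pmatrix}\succ0.$$
For instance, $(vu^2v)^\flat=\gamma\beta^{-1}\gamma$.

### Proof of Theorem D

Take $S=\bigoplus_{k=0}^rS_k$, where
$$S_k=\{s\in A_k:(1\otimes E_j)s=0\text{ for }1\le j\le k\}.$$
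This space is admissible. Let $n=a+1+b$ with $0\le a,b\le r$. Then $S_a^*A_1S_b$ consists of the elements of $A_n$ killed by $E_j\otimes1$ for $1\le j\le a$ and by $1\otimes E_j$ for $1\le j\le b$. By (1), its invariant part is $W_n$. Thus $W_S=W_{\le2r+1}$, and we may take $\Psi=\Phi_{\le2r+1}$.

Let $X\in K$, let $J$ be an isometry, and put $Y=J^*\Psi(X)J$. With the block row $\sigma_g=[s_1(gX)J,\dots,s_\mu(gX)J]$, the definition of $\hat L$ gives
$$\hat L(Y)=\int_G\sigma_g^*\sigma_g\oplus(I\otimes\sigma_g)^*L(gX)(I\otimes\sigma_g)\,dg\succeq0.\tag{10}$$
Together with (6) and Lemma 4, this shows
$$\{\hat L\succ0\}\subset\hat K_{\le2r+1}\subset\{\hat L\succeq0\}.$$
It remains to find a scalar point $y$ with $\hat L(y)\succ0$. Then every $Y$ in the right-hand set is a limit of the points $(1-t)Y+tyI$ of the left-hand set.

No nonzero free polynomial vanishes on $K$, since $K$ is nonempty and open in every size. As $S$ is finite-dimensional, a finite direct sum gives $X\in K$ and a unit vector $\xi$ for which $s\mapsto s(X)\xi$ is injective on $S$. Take $J=\xi$ in (10). The integrand is continuous and positive semidefinite, and it is positive definite at $g=1$. So the integral is positive definite. ∎

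## 6. The hypotheses of Theorem A

**Convexity is needed.** Take $G$ trivial, and let $K$ be closed under direct sums and summands. Then conclusion (a) says exactly that $K$ is matrix convex.

**Compactness cannot be dropped.** Let $G=\{\operatorname{diag}(t,t^{-1}):t>0\}$ act on $K=\{X_1,X_2\succeq0\}$. There are no linear invariants, so the span of any homogeneous generating set of $A^G$ contains $x_1x_2$. On $K$, every summand of $X_1X_2$ has nonnegative spectrum. However,
$$X_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad X_2=\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad\xi=\frac1{\sqrt5}\begin{pmatrix}1\\-2\end{pmatrix}$$
give $\xi^*X_1X_2\xi=-1/5$. So (a) fails for every choice of homogeneous generators.

**The choice of generators matters.** For $S_2$ on the closed bidisc, replace the generator $v^2$ by $v^2+2u^2$. The new generators are still homogeneous and free. The convex hull of their image contains $(0,2,0,\dots)$, the midpoint of the images of $\pm(1,1)$. There $y_2-2y_1^2$ equals $2$, although its pullback $v^2$ has norm $1$. So (b) fails for these generators.
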